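\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title{Abundance near fibres in Fujiki's class $\sC$}
\author{Claude}
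\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to S$ be a proper holomorphic map and $(X,\Delta)$ a log canonical pair. Suppose that $K_X+\Delta$ is nef on one fibre, whose irreducible components are bimeromorphic to K\"ahler manifolds. Using the minimal model theory of compact K\"ahler spaces, we prove that $K_X+\Delta$ is semiample near this fibre if and only if a torsion condition holds on the reduced fibre. The condition is automatic if the fibre is K\"ahler or Moishezon, and in dimension three. Neither $X$ nor the nearby fibres are assumed to be K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The abundance theorem of Campana, H\"oring and Peternell \cite{CHP16} states that a minimal compact K\"ahler threefold has semiample canonical divisor. Its proof was later corrected, and Das and Ou \cite{DO} treated log canonical (lc) threefolds. Recent preprints settle the compact K\"ahler case in every dimension: see \cite{OAI26} for abundance, and \cite{HX26,HL26a} for the minimal model program.

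The abundance conjecture also has a relative form. For projective morphisms of complex spaces, Fujino reduced it to the case of projective varieties \cite[Thm.1.10]{Fuj25}. Smooth and log smooth families of K\"ahler manifolds are treated in \cite{LR26,HL26b}, after earlier work of Levine \cite{Lev83}.

In this paper we consider arbitrary proper maps, and our positivity assumptions concern a single reduced fibre. We say that a reduced compact complex space is in class $\sC$ if each of its irreducible components is bimeromorphic to a K\"ahler manifold. A $\Q$-line bundle $L$ on such a space $F$ is called nef if its pull-back to every compact K\"ahler manifold mapping to $F$ is nef. If $L$ is semiample, then it is nef and satisfies the following condition:
\begin{itemize}
\item[$(*)$] if $C\subset F$ is a reduced compact subspace and $L$ is torsion on the normalisation of $C$, then $L|_C$ is torsion.
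\end{itemize}
For log canonical divisors there is no other obstruction. All boundaries in this paper have rational coefficients.

\begin{theorem}\label{main}
Let $f:X\to S$ be a proper holomorphic map of complex spaces, and let $(X,\Delta)$ be an lc pair. Let $F$ be the reduced fibre over a point $s\in S$. Suppose that $F$ is in class $\sC$ and that $L=K_X+\Delta$ is nef on $F$.

Then $L$ is $f$-semiample over a neighbourhood of $s$ if and only if $L|_F$ satisfies $(*)$. These equivalent properties hold in each of the following cases:
\begin{enumerate}
\item[(a)] $F$, or its reduced preimage under some proper modification of $X$, is K\"ahler;
\item[(b)] the irreducible components of $F$ are Moishezon;
\item[(c)] $\dim X\leq 3$.
\end{enumerate}
\end{theorem}

Case (a) contains log abundance for proper K\"ahler morphisms; when $S$ is a point it is the compact theorem. The map $f$ need not be flat, and the fibre may have arbitrary multiplicities and singularities. In general the nearby fibres are not in class $\sC$, so the compact theorem says nothing about them. Neither hypothesis on $F$ can be removed: condition $(*)$ can fail in dimension four, and the statement is false outside class $\sC$ (Example \ref{examples}).

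The same method applies to compact spaces that are not in class $\sC$.

\begin{theorem}\label{compact}
Let $(X,\Delta)$ be a compact lc pair, and let $F\subset X$ be an analytic subset containing the stable base locus of $L=K_X+\Delta$. Suppose that $F$ is in class $\sC$ and that $L|_F$ is nef. If one of the conditions $(*)$, {\rm (a), (b), (c)} holds, then $L$ is semiample.
\end{theorem}

The proofs use the compact K\"ahler theory through Theorems \ref{gmm} and \ref{genmmp} below, which are taken from preprints. A reader may regard these two statements as hypotheses. If $F\neq X$, they are needed only in dimension less than $\dim X$. For threefolds we therefore use only the theory of surfaces, and Theorem \ref{compact} together with the nonvanishing theorem of \cite{DP03} gives a proof of the theorem of \cite{CHP16} without Chern class inequalities.

\subsection{Outline of the paper}

We have no minimal model program in a neighbourhood of $F$. Instead we add to $\Delta$ increasing multiples of the ideal of the fibre. The non-lc subspaces of the resulting pairs exhaust the formal neighbourhood of $F$, and we prove that $L$ stays semiample on them.

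These subspaces grow in two ways. If only the nilpotent structure grows, we show in Section \ref{slift} that sections lift, by a residue computation with a root of the section. This is modelled on the arguments of Levine \cite{Lev83} and Miyaoka \cite{Miy88}, \cite[Ch.11]{Uta92}. Infinitesimal lifting, by means of Hodge modules, is also a main step of \cite{OAI26}.

If the support grows, new lc centres appear. Adjunction turns them into compact pairs which are no longer lc, so we need the following statement. The subspace $X_{\rm nlc}$ is defined in Subsection \ref{sideals}.

\begin{theorem}\label{nonlc}
Let $X$ be a normal compact space in class $\sC$, and let $\Delta$ be an effective $\Q$-divisor such that $L=K_X+\Delta$ is $\Q$-Cartier and nef. If $L$ is semiample on $X_{\rm nlc}$, then $L$ is semiample.
\end{theorem}

Section \ref{snonv} proves the corresponding nonvanishing, by a pseudoeffective threshold argument as in \cite{DHP13}. In Sections \ref{srep} and \ref{sglue} we glue sections on the new centres. We follow Fujino's method of admissible sections \cite{Fuj00,FG14} and use Koll\'ar's $\PP^1$-links \cite[Ch.4]{Kol13}. For the boundary of a compact K\"ahler dlt pair this is done in \cite{OAI26}, where it is also observed that links preserve a K\"ahler class modulo Chern classes. Here the gluing must in addition respect a non-reduced non-lc subspace, and there may be no K\"ahler class. The three theorems are proved together in Section \ref{sabundance}.

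\section{Notation and basic facts}

We use the terminology of \cite{KM98}, and that of \cite{BZ16} for generalised pairs. All constructions take place in a neighbourhood of a compact set, which we shrink freely. The class $\sC$ and the class of compact K\"ahler spaces are both stable under passing to closed subspaces and to spaces projective over them \cite{Fjk78,Var89}.

A \emph{pair} $(X,\Delta)$ consists of a connected normal space and an effective $\Q$-divisor such that $L:=K_X+\Delta$ is a $\Q$-line bundle. The coefficients of $\Delta$ may exceed one. We also write $L$ for its pull-backs. Sections of $mL$ are meromorphic $m$-canonical forms. The integer $m$ is always even and sufficiently divisible, so residues have no sign ambiguity.

For a projective log resolution $\mu:Y\to X$ we write $K_Y+B=\mu^*L$, and $B=B^+-B^-$ for the decomposition into positive and negative parts. The coefficient of a prime divisor $E$ in $B$ is denoted by $b_E$. The non-lc locus $\Nlc(X)$ is the union of the centres of the $E$ with $b_E>1$. An \emph{lc centre} is the centre of some $E$ with $b_E=1$, provided that it is not contained in $\Nlc(X)$. A bimeromorphic map of pairs is \emph{crepant} if it preserves all the $b_E$.

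If $X$ is compact and $L$ is semiample, then $\phi:X\to Z$ denotes the associated fibration with connected fibres. By taking norms, semiampleness and $\Q$-effectivity descend along proper surjective maps of irreducible normal spaces.

\subsection{Minimal models}

In this subsection $X$ is a compact K\"ahler space on which every reflexive sheaf of rank one is $\Q$-Cartier. The programs below preserve these properties.

\begin{theorem}\label{gmm} \cite{OAI26}, \cite[Thm.1.3]{HL26a}
Let $(X,\Delta)$ be dlt. Then there is a terminating $(K_X+\Delta)$-MMP. It ends with a semiample log canonical divisor if $K_X+\Delta$ is pseudoeffective, and with a Mori fibre space otherwise.
\end{theorem}

The argument of \cite{OAI26} uses logarithmic Iitaka subadditivity for projective varieties; see \cite[Sect.1]{HL26a} for this input.

\begin{theorem}\label{genmmp} \cite[Thm.1.3, Thm.1.5, Prop.4.3]{HX26}
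Let $(X,\Gamma+\mathbf M)$ be a generalised klt pair whose nef part is big. Then the MMP with scaling of a K\"ahler class exists and ends with a nef model or a Mori fibre space. Each negative extremal ray contains a curve on which the adjoint class has degree at least $-2\dim X$.
\end{theorem}

We use the standard consequences. By adding a small K\"ahler class, a generalised dlt pair that is not pseudoeffective has an MMP ending with a Mori fibre space. By adding a large multiple of an ample or K\"ahler class of a base, the programs can be run over that base. In particular, one can extract finitely many divisors of log discrepancy less than one from a generalised klt pair, and one can run the MMP for any divisor relative to a projective morphism of Fano type.

\subsection{Bimeromorphic models}

We say that a pair $(X,\Delta)$ is \emph{of dlt type} if $(X,\min(\Delta,1))$ is dlt. Its lc centres are then the irreducible components of intersections of components of $\Delta^{=1}$; we call them \emph{strata}. By adjunction a stratum $V$ is a pair $(V,\Delta_V)$ of dlt type, with
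$$K_V+\Delta_V=L|_V,\qquad \Nlc(V)=V\cap\Nlc(X).$$
There are log resolutions which are isomorphisms at the general points of all strata; we call them \emph{thrifty}. On any log resolution, strata are those of $B^{=1}$.

\begin{lemma}\label{dlt}
Near any compact set, a pair has a projective crepant modification of dlt type.
\end{lemma}

\begin{proof}
We glue local constructions, as in \cite{LM22}. Take a log resolution $\mu:Y\to X$ and a $\mu$-ample line bundle $H$. Let $\Gamma$ be the sum of $\mu_*^{-1}\min(\Delta,1)$ and the reduced exceptional divisor. Over each member of a finite cover by small Stein sets, the $(K_Y+\Gamma)$-MMP with scaling of $H$ yields models $Y_i$ with the required properties once the scaling number is small \cite{Fuj22a}, \cite[Thm.1.8]{Fuj25}.

Fix a small rational $\varepsilon>0$ which is not a scaling number. The relative ample models of $K_Y+\Gamma+\varepsilon H$ are unique, so they glue to a space $X'$. Locally $X'$ is obtained from some $Y_i$ by a contraction on which both $K_{Y_i}+\Gamma_i$ and $H_i$ are trivial. This contraction is an isomorphism wherever $Y_i\dashrightarrow Y$ is one, in particular at the general points of the lc centres of $(Y_i,\Gamma_i)$. Hence $X'$ is of dlt type.
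\end{proof}

\begin{lemma}\label{strata} {\rm (cf. \cite{Fuj00}, \cite[Lemma 2.16]{FG14})}
Let $(Y,B)$ be a log resolution of a pair $(X,\Delta)$ of dlt type. Let $\tilde W\subset Y$ be a stratum whose image $W$ is not contained in $\Nlc(X)$. Then $W$ is a stratum, the map $\tilde W\to W$ has connected fibres, and $\tilde W$ contains a stratum mapping bimeromorphically onto $W$. Every stratum of $X$ is such an image. If $\tilde W\to W$ is bimeromorphic, then it is crepant and commutes with residues.
\end{lemma}

\begin{proof}
We work at a general point of $W$, where $\Delta$ is a reduced simple normal crossing (snc) divisor. Consider first a sequence of blow-ups whose centres have normal crossings with the boundary. A new component of coefficient one appears only when a stratum is blown up, and the first assertions follow from the toric description of such a blow-up. In general we dominate $Y$ by such a sequence and take images.

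If $\tilde W\to W$ is bimeromorphic, the equations of $W$ are, up to units, monomials in the equations of $\tilde W$. The two residues differ by the determinant of the exponent matrix. It is non-zero by crepancy, and it is $\pm1$ since $Y\to X$ has degree one.
\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{hodge}
Let $\Sigma$ be a compact manifold or a compact snc divisor in a manifold, and suppose that $\Sigma$ is in class $\sC$. Let $T+\Theta$ be a divisor on $\Sigma$ which has normal crossings with all intersections of components of $\Sigma$. Here $T$ is reduced, and $\Theta$ has coefficients in $(0,1)$ and no component in common with $T$. Let $\sM^{r}\simeq\sO_\Sigma(r\Theta)$, and let $\mathbb V\subset \sM^{-1}$ be the associated local system on $U=\Sigma\setminus\supp(T+\Theta)$. Then the natural maps
$$H^j_c(U,\mathbb V)\longrightarrow H^j(\Sigma,\sM^{-1}(-T))$$
are surjective.
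\end{theorem}

This is the Hodge-theoretic basis of the injectivity theorems in \cite{EV92} and \cite[Ch.5]{Fuj17}: on an eigenspace of the cyclic cover, the map is the projection to ${\rm Gr}^0_F$. The required mixed Hodge theory holds in class $\sC$ by \cite{Fjk80}.

\begin{corollary}\label{inj}
Let $\Gamma$ be an snc boundary on a manifold $Y$, and let $\sL\sim_\Q K_Y+\Gamma+P$ be a line bundle.
\begin{enumerate}
\item Suppose that $Y$ is compact in class $\sC$ and $P$ is semiample. Then the map $H^i(Y,\sL)\to H^i(Y,\sL(D))$ is injective for every effective $D$ supported on $\Gamma$.
\item Let $\psi:Y\to Z$ be a projective morphism, or a map from a compact manifold in class $\sC$ to a projective variety. Suppose that $P$ is pulled back from $Z$. Then every associated subvariety of $R^i\psi_*\sL$ is the image of $Y$ or of a stratum of $\Gamma^{=1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
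Statement (1) is Ambro's injectivity theorem \cite{Amb14}. After absorbing $P$ into $\Gamma$, the surjection in Theorem \ref{hodge} factors through $H^j(\sM^{-1}(-T-D))$, and we apply Serre duality. For projective morphisms, (2) is \cite[Thm.1.1]{Fuj22b}. In the other case we twist by a sufficiently ample divisor on $Z$. By (1), applied on a log resolution, multiplication by a section that vanishes on none of these images is injective on $R^i\psi_*\sL$.
\end{proof}

\subsection{Non-lc ideals and adjunction}\label{sideals}

Let $(X,\Delta)$ be a pair, and let $F\subsetneq X$ be an analytic subset containing $\Nlc(X)$. Following \cite{FST11} we consider the ideals
\begin{align*}
\sI(X,\Delta)&=\{g\in\sO_X \mid \ord_E g\geq b_E-1 \text{ for all } E\},\\
\sJ_F(X,\Delta)&=\{g\in\sO_X \mid \ord_E g> b_E-1 \text{ for all $E$ with centre in } F\}.
\end{align*}
They define subspaces $X_{\rm nlc}\subset X(F)$, and $X_{\rm nlc}$ has support $\Nlc(X)$. If $F$ contains the non-klt locus, then $\sJ_F$ is the multiplier ideal $\sJ$.

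A log resolution $\mu:Y\to X$ is \emph{adapted} to $F$ if $\mu^{-1}(F)$ is a divisor having simple normal crossings with $B$. On it we set
$$A=\lceil B^-\rceil,\qquad N=\sum_{b_E>1}(\lceil b_E\rceil-1)E.$$
Let $\Sigma$ be the sum of the $E\subset\mu^{-1}(F)$ for which $b_E$ is a positive integer, and let $T$ be the sum of the remaining $E$ with $b_E=1$. Then $A$ is exceptional, $\lfloor B\rfloor=N+\Sigma+T-A$, and
$$\sI=\mu_*\sO_Y(A-N),\qquad \sJ_F=\mu_*\sO_Y(A-N-\Sigma).$$
No stratum of $T$ maps into $F$, and
\begin{equation}\label{basic}
A-N-\Sigma\sim_\Q K_Y+T+\{B\}-L.
\end{equation}
If $\tilde V$ is a stratum of $T$, the divisors $A,N,\Sigma$ restrict to the corresponding divisors on $\tilde V$.

\begin{lemma}\label{ideals}
\begin{enumerate}
\item We have $\mu_*\sO_{N+\Sigma}(A)=\sO_{X(F)}$.
\item Suppose that $X$ is compact in class $\sC$ and $L$ is semiample. Then every associated subvariety of $R^1\phi_*\sJ_F$ is $Z$ or the image of an lc centre not contained in $F$.
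\item Suppose that $X$ is of dlt type, and let $V$ be a stratum. Then $\sI(X)$ restricts into $\sI(V)$. If $V\not\subset F$, restriction gives $\sJ_F/\sJ_{F\cup V}\simeq\sJ_{F\cap V}(V,\Delta_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{basic} and Corollary \ref{inj}(2), the sheaf $R^1\mu_*\sO_Y(A-N-\Sigma)$ has no sections supported on $F$. This gives (1). Statement (2) follows in the same way, since $R^1\phi_*\sJ_F\subset R^1(\phi\mu)_*\sO_Y(A-N-\Sigma)$.

The first part of (3) is seen on a thrifty resolution. For the second, choose an adapted $\mu$ which is an isomorphism at the general points of the strata not contained in $F$. Restrict $\sO_Y(A-N-\Sigma)$ to the strict transform of $V$, one component of $T$ at a time. Each restriction is surjective on direct images: by Corollary \ref{inj}(2) the relevant $R^1\mu_*$ is zero, since it vanishes at the general points of those strata. The kernel of the composite is $\sJ_{F\cup V}$.
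\end{proof}

\begin{lemma}\label{old}
Suppose that $X$ is compact in class $\sC$ and $L$ is semiample.
\begin{enumerate}
\item Every section of $mL$ on $X_{\rm nlc}$ extends to $X$.
\item If $W$ is an lc centre with $\phi(W)\subset\phi(\Nlc(X))$, then $\phi(W)=\phi(W\cap\Nlc(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a resolution adapted to $\Nlc(X)$, and let $E$ be zero or a component of $T$. We have
$$mL+A-N-E\sim_\Q K_Y+(\Sigma+T-E+\{B\})+(m-1)L,$$
and $N$ is supported on the boundary in parentheses. By Corollary \ref{inj}(1), the map
$$H^0(Y,mL+A-E)\to H^0(N,mL+A-E)$$
is surjective. For $E=0$ we obtain (1).

For (2) we arrange that $E$ has centre $W$. If the conclusion fails, there is a section $v$ of some $mL$ which is non-zero on $W$ and vanishes on the subspace $N\cap E$. By the surjectivity there is a section $v'$ which vanishes on $W$ and equals $v$ on $N$. Then $v=v'$ over $\phi(\Nlc(X))$, hence on $W$. This is a contradiction.
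\end{proof}

\section{Lifting sections}\label{slift}

\begin{proposition}\label{lift}
Let $(X,\Delta)$ be a pair of dimension $n$, and let $F\subsetneq X$ be a compact analytic subset in class $\sC$ containing $\Nlc(X)$. Let $\sL\sim_\Q qL$ be a line bundle on $X$, with $q>1$ rational. On an adapted resolution, suppose that $\sL$ is globally generated on the subspace $\max(N,\Sigma)$.

Let $u\in H^0(X_{\rm nlc},\sL)$ be a section whose pull-back to $N$ extends to $\max(N,\Sigma)$. Then $u$ lifts to $X(F)$.
\end{proposition}

\begin{proof}
Set $\sM=\sL(-K_Y-\lfloor B\rfloor)$, so that $\sM\sim_\Q\{B\}+(1-\frac1q)\sL$. Consider the exact sequence
$$0\to\omega_\Sigma\otimes\sM(T)\to\sL(A)|_{N+\Sigma}\to\sL(A)|_N\to0.$$
For a section $v$ of $\sL$ on $\max(N,\Sigma)$, let $\delta(v)\in H^1(\Sigma,\omega_\Sigma\otimes\sM(T))$ be the coboundary of $v|_N$. By Lemma \ref{ideals}(1) we have to show that $\delta(v)=0$. Since $\delta$ is linear we may take $v$ general. Then Theorem \ref{hodge} applies on $\Sigma$, with
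$$\Theta=\{B\}|_\Sigma+(1-\tfrac1q)\dv(v|_\Sigma),\qquad U=\Sigma\setminus\supp(T|_\Sigma+\Theta).$$

\emph{Step 1. Local roots.} Choose local lifts $v_\alpha$ of $v$ to $Y$. The class $\delta(v)$ is represented by the cocycle $v_\beta-v_\alpha$. Near $U$ we have $v_\beta=(1+g_{\alpha\beta})v_\alpha$, where $g_{\alpha\beta}$ vanishes on $\max(N,\Sigma)$. Moreover $B=N+\Sigma-A$ near $U$, and $N$ is supported on $\Sigma$ there.

Fix an isomorphism $\sL^{r/q}\simeq\sO_Y(rK_Y+rB)$ for a sufficiently divisible $r$. Near $U$, choose meromorphic $n$-forms $\eta_\alpha$ with $\eta_\alpha^r=v_\alpha^{r/q}$. They generate $\omega_Y(B)$, and
$$\eta_\beta=\zeta_{\alpha\beta}(1+g_{\alpha\beta})^{1/q}\eta_\alpha$$
with roots of unity $\zeta_{\alpha\beta}$. The sections $e_\alpha=(\eta_\alpha/v_\alpha)|_U$ generate the local system $\mathbb V\subset\sM^{-1}|_U$. Since $2\max(N,\Sigma)\geq N+\Sigma$, the form $g_{\alpha\beta}^2\eta_\alpha$ is holomorphic. Hence in the sheaf $\mathcal H=\omega_Y(*\Sigma)/\omega_Y$ we have
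\begin{equation}\label{root}
\zeta_{\alpha\beta}^{-1}\eta_\beta-\eta_\alpha=\tfrac1q\,g_{\alpha\beta}\eta_\alpha=\tfrac1q\,(v_\beta-v_\alpha)e_\alpha .
\end{equation}
The right-hand side lies in $\omega_\Sigma=\omega_Y(\Sigma)/\omega_Y\subset\mathcal H$. Equation \eqref{root} says that $\delta(v)|_U$ maps to zero in $H^1(U,\mathcal H\otimes\mathbb V^\vee)$.

\emph{Step 2. Duality.} Let $x\in H_c^{n-2}(U,\mathbb V)$. By Step 1, the class $\delta(v)\cup x\in H_c^{n-1}(U,\omega_\Sigma)$ maps to zero in $H_c^{n-1}(U,\mathcal H)$. The trace factors as
$$H_c^{n-1}(U,\omega_\Sigma)\to H_c^{n-1}(U,\mathcal H)\to H^n_c(Y,\omega_Y)\to\C,$$
so the trace of $\delta(v)\cup x$ is zero. By Theorem \ref{hodge}, every element of $H^{n-2}(\Sigma,\sM^{-1}(-T))$ comes from such an $x$. Serre duality gives $\delta(v)=0$.
\end{proof}

If $F=\Nlc(X)$, then $\max(N,\Sigma)$ maps into $X_{\rm nlc}$. Thus we obtain:

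\begin{corollary}\label{nilp}
Suppose that $F=\Nlc(X)$ is compact in class $\sC$. Let $\sL\sim_\Q qL$, with $q>1$, be globally generated on $X_{\rm nlc}$. Then every section of $\sL$ on $X_{\rm nlc}$ lifts to $X(F)$.
\end{corollary}

\section{Nonvanishing for non-lc pairs}\label{snonv}

We use two ACC theorems for generalised pairs of bounded dimension whose coefficients lie in a DCC set. First, generalised lc thresholds satisfy the ACC (\cite[Thm.1.5]{BZ16}, and \cite{HX23} for complex spaces). Second, for projective numerically trivial generalised lc pairs, the coefficient of a numerically non-trivial nef Cartier part takes only finitely many values \cite[Thm.1.6]{BZ16}.

\begin{proposition}\label{nonv}
In the situation of Theorem \ref{nonlc}, either $L$ is semiample, or some $|mL|$ has a member containing $\Nlc(X)$.
\end{proposition}

\begin{proof}
Take a K\"ahler log resolution $(Y,B)$, and set
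$$\Gamma=\min(B^+,1),\qquad R=B^+-\Gamma,\qquad J_t=K_Y+\Gamma+tL.$$
We regard $L$ as a nef b-divisor $\bL$. It is semiample on every component of $R$, and
\begin{equation}\label{Jt}
(1+t)L+B^-=J_t+R.
\end{equation}
Since $B^-$ is exceptional, we are done if $J_t$ is $\Q$-effective for some rational $t\geq0$. If $J_0$ is pseudoeffective, this follows from Theorem \ref{gmm}. Otherwise let $\tau\in(0,\infty]$ be the infimum of the $t\geq0$ such that $J_t$ is pseudoeffective.

\emph{1st case. Suppose that $\tau=\infty$.} For $t\gg0$, run a $J_t$-MMP to a Mori fibre space $\psi:Y'\to Q$. By the bound on the length of extremal rays, all steps and $\psi$ are $L$-trivial. So $L$ is pulled back from $Q$. By \eqref{Jt} the transform of $R$ is $\psi$-ample, so some component of $R$ dominates $Q$. Hence $L$ is semiample.

\emph{2nd case. Suppose that $\tau<\infty$.} For rational $t<\tau$, run a $J_t$-MMP to a Mori fibre space $\psi:Y'\to Q$. There is a rational $t'\in(t,\tau]$ such that the transform $J'_{t'}$ is $\psi$-trivial. For $t$ close to $\tau$, the first ACC theorem shows that $(Y',\Gamma'+\tau\bL)$ is generalised lc. The second, applied to a general fibre of $\psi$, shows that $t'=\tau$. We fix such a $t$. The transform of $L$ is $\psi$-ample, so by \eqref{Jt} some component $E$ of $R$ dominates $Q$.

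The map $Y\dashrightarrow Y'$ may contract divisors whose log discrepancy for $(Y',\Gamma'+\tau\bL)$ is smaller than for $(Y,\Gamma)$. Let $Y_1\to Y'$ extract exactly these divisors. This is possible, and $Y_1$ is of Fano type over $Q$, because $(Y',(1-\varepsilon)(\Gamma'+\tau\bL))$ is generalised klt with $\psi$-antiample adjoint class.

On $Y_1$, the transform of $J_\tau$ is the pull-back of $J'_\tau$ minus an effective divisor. This divisor is vertical over $Q$, since $J_\tau$ is pseudoeffective. By construction, sections of multiples of this transform are sections of multiples of $J_\tau$.

Now run a $J_\tau$-MMP on $Y_1$ over $Q$. It does not change the general fibre, and it ends with a relatively semiample divisor. We obtain a generalised lc pair $(Y_2,\Gamma_2+\tau\bL)$ and a fibration $\psi_2:Y_2\to Q_2$, with $Q_2$ bimeromorphic to $Q$, such that the transform of $J_\tau$ is $\psi_2^*D$. Positive currents descend along $\psi_2$, so $D$ is pseudoeffective. It remains to see that $D$ is $\Q$-effective.

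The divisor $E$ has coefficient one in $\Gamma_2$ and dominates $Q_2$. On a high K\"ahler resolution $\tilde E$, generalised adjunction \cite[Sect.4]{BZ16} gives
$$K_{\tilde E}+\Xi+\tau L|_{\tilde E}\sim_\Q\psi_2^*D|_{\tilde E}.$$
Here $\Xi$ is snc with coefficients at most one, and $\Xi^-$ is exceptional over the transform of $E$ in $Y_2$. Since $L|_{\tilde E}$ is semiample, $K_{\tilde E}+\Xi^++\tau L|_{\tilde E}$ is $\Q$-linearly equivalent to the pseudoeffective log canonical divisor of a dlt pair. By Theorem \ref{gmm} it is $\Q$-effective. Hence so are $\psi_2^*D|_{\tilde E}$ and $D$.
\end{proof}

\section{Pluricanonical representations}\label{srep}

For a compact manifold $M$ in class $\sC$, the space $H^2(M,\R)/\NS(M)_\R$ is a bimeromorphic invariant. We call an element \emph{positive} if it is represented by a K\"ahler class on some modification. For singular spaces we pass to a resolution. By Kodaira's theorem, the zero class is positive if and only if $M$ is Moishezon. Positivity is preserved by generically finite pull-back and, by Lemma \ref{strata}, by restriction to strata.

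\begin{lemma}\label{torus}
Let $g$ be an automorphism of a complex torus $M$ which fixes a positive class. Then $\lambda=\det(g|T_0M)$ is a root of unity.
\end{lemma}

\begin{proof}
The class is represented by a translation invariant K\"ahler form $\omega$, which we view as an alternating form on $H=H_1(M,\C)=T_0M\oplus\overline{T_0M}$. Write $\omega=\omega_0+\eta$, where $\omega_0$ is in the generalised eigenspace of $g^*$ for the eigenvalue $1$ and $\eta$ is in the sum of the others. Since $g^*\omega-\omega\in\NS_\R$, we have $\eta\in\NS_\R$.

Let $H_\rho\subset H$ be the sum of the generalised eigenspaces of $g$ for the eigenvalues of modulus $\rho$. Let $H'$ be either $\bigoplus_{\rho\geq\rho_0}H_\rho$ with $\rho_0>1$, or $\bigoplus_{\rho\leq\rho_0}H_\rho$ with $\rho_0<1$. On $H'$ the form $\omega_0$ vanishes and $\omega$ is non-degenerate, so $\eta$ is non-degenerate.

Let $\gamma$ be a field automorphism of $\C$. Then $\gamma\eta\in\NS_\C$ has type $(1,1)$ and is non-degenerate on $\gamma H'$. This space is a sum of generalised eigenspaces, so it is the sum of its intersections with the isotropic subspaces $T_0M$ and $\overline{T_0M}$. Hence both intersections have half the dimension. Varying $\rho_0$, we get $\dim(\gamma H_\rho\cap T_0M)=\frac12\dim H_\rho$ for all $\rho\neq1$. Therefore
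$$|\gamma^{-1}(\lambda)|=\prod_\rho\rho^{\frac12\dim H_\rho}=|\det(g|H)|^{1/2}=1.$$
As $\lambda$ is an algebraic integer, Kronecker's theorem applies.
\end{proof}

\begin{lemma}\label{cy}
Let $X$ be a terminal compact K\"ahler space with $K_X\sim_\Q0$. A bimeromorphic self-map $\sigma$ fixing a positive class acts on $H^0(X,mK_X)$ by a root of unity.
\end{lemma}

\begin{proof}
For Moishezon manifolds the pluricanonical representations are finite \cite[Thm.14.10]{Uen75}; we use this twice. We may replace $\sigma$ by a power.

By \cite[Thm.A]{BGL22} there is a quasi-\'etale cover $M\times P\times\prod S_j\to X$. Here $M$ is a torus, $P$ is a product of irreducible Calabi--Yau varieties of dimension at least three, hence projective, and the $S_j$ are irreducible symplectic varieties, with forms $\eta_j$. The map $\sigma$ is an isomorphism in codimension one and $\pi_1(X_{\rm reg})$ is finitely generated. So a power of $\sigma$ lifts, and we may assume that $X$ is this product.

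Since $M$ is the Albanese torus, $\sigma$ descends to $M$. Write $\sigma^*\eta_j=\alpha_j+\sum_kc_{jk}\eta_k$, where $\alpha_j$ comes from $M$ and $(c_{jk})$ is invertible. Comparing generic ranks and summing over $j$, we see that $\alpha_j=0$ and that the lines $\C\eta_j$ are permuted. Thus a power of $\sigma$ preserves each $\ker\eta_j$ and descends to each $S_j$. By the K\"unneth formula, the induced maps on $M$ and $S_j$ fix positive classes.

The eigenvalue on the volume form is a product of contributions of the factors. For $M$ we apply Lemma \ref{torus}. For $P$ we apply \cite{Uen75} to the map induced between two general fibres of $X\to M\times\prod S_j$. If the positive class on $S_j$ is zero, then $S_j$ is Moishezon and we apply \cite{Uen75} again. Otherwise $\sigma$ fixes a non-zero element of $H^2(\Q)/\NS_\Q$ on a resolution of $S_j$. This group injects into $H^{0,2}=\C\bar\eta_j$, so $\sigma^*\eta_j=\eta_j$.
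\end{proof}

For the rest of this section, $(X,\Delta)$ is a compact pair in class $\sC$ with $L$ semiample, and $\sigma$ is a crepant bimeromorphic self-map. It acts on the ring $\bigoplus H^0(X,mL)$, hence on $Z$. By Lemma \ref{dlt} we may assume that $X$ is of dlt type.

\begin{lemma}\label{periodic}
Let $P$ be $Z$ or a fixed point of $\sigma$ in $Z$. Suppose that $P$ is contained in the image of a stratum, but not in $\phi(\Nlc(X))$. Then there are a stratum $W$ with $P\subset\phi(W)$, an integer $k\geq1$ and a crepant self-map $\tau$ of $W$ such that
$$(\sigma^{k*}v)|_W=\tau^*(v|_W)\qquad\text{for all } v\in H^0(X,mL).$$
If $\sigma$ fixes a positive class, then so does $\tau$.
\end{lemma}

\begin{proof}
Resolve $\sigma$ by a common log resolution $p,p':Y\to X$. On $X$ and on $Y$, consider the strata of minimal dimension among those whose image in $Z$ contains $P$. By Lemma \ref{strata}, both $p$ and $p'$ map such strata bimeromorphically onto such strata, and all those of $X$ occur. So for each such $W\subset X$ we obtain a crepant map $W\dashrightarrow W'$ to another one, compatible with the restriction of sections and of classes. We iterate until a stratum repeats.
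\end{proof}

Let $z\in Z$ be a point of period $k$. Then $(\sigma^{k*}v)(z)=\lambda v(z)$ for all $v\in H^0(X,mL)$, and we call $\lambda$ the \emph{multiplier} at $z$. Given a homomorphism $\ell:\C^*\to\Q$, the \emph{weight} of $z$ is $w(z)=\ell(\lambda)/km$. Recall that the roots of unity are the numbers killed by every $\ell$. For $m$ sufficiently divisible we have
\begin{equation}\label{maxweight}
\max\{\ell(\lambda)\mid\lambda\text{ is an eigenvalue on }H^0(X,mL)\}=m\max_z w(z).
\end{equation}
Indeed, applying $\ell$ to the generalised eigenvalues defines a grading of the section ring, hence a $\C^*$-action on $Z$. Taking the limit of a general point, we see that the sections of non-maximal degree have a common zero. Their zero locus is $\sigma$-invariant, so it contains a periodic point by Borel's fixed point theorem.

\begin{proposition}\label{weights}
Suppose that $\sigma$ fixes a positive class. Let $z$ be a periodic point of maximal weight, and suppose that $z\notin\phi(\Nlc(X))$. Then $w(z)\leq0$.
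\end{proposition}

\begin{proof}
We argue by induction on $\dim X$, and we may assume that $z$ is fixed. Suppose that $w(z)>0$.

\emph{1st case. The pair is not klt over $z$.} Apply Lemma \ref{periodic} with $P=z$. The base $Z_W$ of the fibration of $W$ is finite over $Z$, and this map respects weights up to the factor $k$. So a point of $Z_W$ over $z$ is periodic of maximal, positive weight. This contradicts the induction hypothesis.

\emph{2nd case. The pair is klt over $z$, and $\dim Z>0$.} Choose an eigenvector $v\in H^0(X,mL)$ vanishing at $z$, with eigenvalue $\lambda$. Let $c>0$ be the lc threshold of $\dv v$ along $\phi^{-1}(z)$. Then $\sigma$ is crepant for $(X,\Delta+c\dv v)$. Sections of $r(L+c\dv v)$ are the forms $v'/v^{rc}$ with $v'\in H^0(X,r(1+cm)L)$. Hence the weights of the new pair are
$$w'(y)=(1+cm)w(y)-c\,\ell(\lambda).$$
So $z$ still has maximal weight, and $w'(z)\geq w(z)>0$ by \eqref{maxweight}. We are in the first case.

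\emph{3rd case. The pair is klt, and $Z$ is a point.} Let $v$ generate $H^0(X,mL)$, with eigenvalue $\lambda$. On a resolution $M$ of a component of the associated cyclic cover we have $v=\eta^m$. The top form $\eta$ is square integrable, hence holomorphic. After passing to a power, $\sigma$ lifts to $M$, and it is crepant on a terminal good minimal model $M'$ (Theorem \ref{gmm}). If $\kappa(M')>0$, the second case and \eqref{maxweight} give $\ell(\lambda)\leq0$. If $\kappa(M')=0$, Lemma \ref{cy} gives $\ell(\lambda)=0$. Both contradict $w(z)>0$.
\end{proof}

\begin{theorem}\label{finite}
Suppose that $\phi(\Nlc(X))\neq Z$. Suppose also that the sections $v$ of $mL$ such that $\sigma^*v-v$ vanishes on $X_{\rm nlc}$ have no common zero on $\Nlc(X)$. Assume that one of the following holds:
\begin{enumerate}
\item the multipliers at all periodic points are roots of unity;
\item $\sigma$ fixes a positive class.
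\end{enumerate}
Then $\sigma$ has finite order on $H^0(X,mL)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to the unipotent case.} The multiplier at a periodic point in $\phi(\Nlc(X))$ is $1$. So under (2), Proposition \ref{weights} shows that all weights are non-positive, for every $\ell$. This implies (1). By \eqref{maxweight}, a power of $\sigma$ is then unipotent on $H^0(X,mL)$, and we replace $\sigma$ by this power.

If a stratum dominates $Z$, apply Lemma \ref{periodic} with $P=Z$. Restriction to $W$ is injective on sections and the hypotheses pass to $\tau$, so we conclude by induction on the dimension. Thus we may assume that the general fibre of $\phi$ is klt.

\emph{Step 2. An invariant measure.} Suppose that $\sigma$ acts non-trivially. Then it lies in an additive group acting on $Z$, and there are non-zero sections $u_0,u_1$ with $\sigma^*u_0=u_0$ and $\sigma^*u_1=u_1+u_0$. The function $t=u_1/u_0$ is a coordinate on the general orbit.

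Restrict to a general fibre $M$ of the map from a high log resolution of $X$ to the rational quotient of $Z$ by this group. We obtain a fibration $t:M\to\PP^1$, and sections of $mL$ become meromorphic $m$-canonical forms on $M$. Write
$$t_*|u_0|^{2/m}=\rho(t)\,|dt|^2.$$
Since the general fibre is klt, a computation in snc coordinates \cite{BJ17} gives $\rho(t)\asymp|t|^a(\log|t|)^b$ for $t\to\infty$. On the other hand $\rho(t+1)=\rho(t)$. Hence $a=b=0$.

\emph{Step 3. Conclusion.} Let $z\in Z$ be the image of $t=\infty$. We choose a section $v$ with $v(z)\neq0$ such that $v'=\sigma^*v-v$ lies in $\sI$ near $\phi^{-1}(z)$. This is possible by hypothesis if $z\in\phi(\Nlc(X))$, and trivially otherwise. On the orbit, $v/u_0$ is a polynomial in $t$ of degree $d\geq1$, so $|v'/v|\asymp|t|^{-1}$.

By the definition of $\sI$, the measure $|v'/v|^2|v|^{2/m}$ has at most logarithmic poles along the fibre over $\infty$, and it is locally integrable on the nearby fibres. So for every $\varepsilon>0$ it becomes integrable near that fibre after multiplication by $|t|^{-2\varepsilon}$. By Step 2 this means that
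$$\int_{|t|\gg1}|t|^{-2-2\varepsilon+2d/m}\,|dt|^2<\infty,$$
which is false for $\varepsilon<d/m$.
\end{proof}

\section{Gluing along lc centres}\label{sglue}

\begin{lemma}\label{link}
Let $(X,\Delta)$ be a compact pair of dlt type in class $\sC$, with $L$ semiample and $\phi(\Nlc(X))\neq Z$. Suppose that $\Delta^{=1}$ is disconnected in a general fibre of $\phi$.

Then it has two connected components there. They are exchanged by a crepant map $\sigma:W\dashrightarrow W'$ over $Z$, where $W,W'$ are possibly equal components of $\Delta^{=1}$ dominating $Z$. The map $\sigma$ commutes with the restriction of sections of $mL$, and with the restriction of classes in $H^2/\NS_\R$.
\end{lemma}

We call $\sigma$ the \emph{link} of $X$.

\begin{proof}
We follow \cite[Prop.4.37]{Kol13}. Let $(Y,B)$ be a K\"ahler log resolution, and let $\Gamma$ be the horizontal part of $B^+$. On a general fibre, $K_Y+\Gamma\sim_\Q B^-$ is exceptional. By Theorem \ref{gmm}, a $(K_Y+\Gamma)$-MMP over $Z$ therefore contracts the horizontal part of $B^-$. Next run a $(K+\Gamma-\varepsilon\lfloor\Gamma\rfloor)$-MMP over $Z$. It ends with a Mori fibre space $\psi:Y'\to Q$ over $Z$, and $\lfloor\Gamma'\rfloor$ is $\psi$-ample.

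Restrict to a general fibre over $Z$. The pair $(Y',\Gamma')$ is crepant to $(X,\Delta)$ there, and its non-klt locus is $\lfloor\Gamma'\rfloor$. By the connectedness lemma \cite[Thm.5.48]{KM98}, the connected components of $\lfloor\Gamma'\rfloor$ correspond to those of $\Delta^{=1}$. Every $\psi$-vertical component meets the $\psi$-horizontal part, since the latter is $\psi$-ample. So the $\psi$-horizontal part is disconnected. This forces the general fibre of $\psi$ to be $\PP^1$, meeting $\Gamma'$ in two points. Thus there are two connected components, each containing a meromorphic section of $\psi$.

Let $\sigma$ exchange the two points. Locally over $Q$, a generator of $mL$ has the form $(dx/x)^{\otimes m}\otimes\theta$, where the two sections are $x=0$ and $x=\infty$. Its two residues agree, so $\sigma$ is crepant and commutes with the restriction of sections.

In a general fibre over $Z$, the form $\theta$ has no pole of order at least $m$ on any modification. Indeed, such a pole would give an lc centre meeting both sections. Hence the corresponding divisors on $Y$ contain no smaller stratum dominating $Z$. By Lemma \ref{strata} they are not exceptional over $X$.

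Finally, holomorphic $2$-forms on $Y$ are pulled back from $Q$. So the difference of the two restriction maps on $H^2(Y,\Q)$ kills $H^{2,0}$, and its image lies in $\NS_\Q$.
\end{proof}

\begin{assumption}\label{ass}
Let $(X,\Delta)$ be a pair of dimension $n$, and let $F\subsetneq X$ be a compact analytic subset in class $\sC$ containing $\Nlc(X)$. We assume that $L$ is nef on $F$ and semiample on $X_{\rm nlc}$, and that one of the conditions $(*)$, {\rm (a), (b), (c)} holds. We also assume Theorem \ref{nonlc} in dimension less than $n$.
\end{assumption}

\begin{theorem}\label{glue}
Under Assumption \ref{ass}, the divisor $L$ is semiample on $X(F)$.
\end{theorem}

\begin{proof}
The hypotheses pass to a projective crepant modification and the preimage of $F$. The conclusion descends by Lemma \ref{ideals}(1). So by Lemma \ref{dlt} we may assume that $X$ is of dlt type.

We consider only strata $V$ contained in $F$. They are compact in class $\sC$, and $L$ is semiample on $V_{\rm nlc}$ by Lemma \ref{ideals}(3). Hence $L|_V$ is semiample and defines a fibration $\phi_V:V\to Z_V$. We call $V$ \emph{old} if $\phi_V(\Nlc(V))=Z_V$, and \emph{new} otherwise. By Lemma \ref{old}(2),
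\begin{equation}\label{oldnew}
\text{a stratum } W\subset V \text{ is old if and only if } \phi_V(W)\subset\phi_V(\Nlc(V)).
\end{equation}
In particular, strata contained in an old stratum are old. Let $F_0$ be the union of $\Nlc(X)$ and the old strata. Let $F_{k+1}$ be the union of $F_k$ and the new strata of dimension $k$. Then $X(F_n)=X(F)$.

\emph{Step 1. Semiampleness on $X(F_0)$.} Choose $m$ such that $mL$ is generated on $X_{\rm nlc}$, and let $u$ be a section on this subspace. By Lemma \ref{old}(1), it extends to a section $u_V$ on every old stratum $V$. This extension is unique, so the $u_V$ are compatible with restriction.

On a thrifty resolution $\mu_1:Y_1\to X$, consider the divisor
$$N'=\max\big(N,\mu_1^{-1}(\Nlc(X))_{\rm red}\big)$$
and the strict transforms of the old strata. The pull-backs of $u$ and of the $u_V$ agree on the pairwise intersections of these subspaces. The subspaces are locally defined by monomial ideals, so the sections glue to a section on their union. The sections obtained in this way generate $mL$, since every fibre of $\phi_V$ meets $\Nlc(V)$.

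On a higher resolution adapted to $F_0$, the subspace $\max(N,\Sigma)$ maps into this union. By Proposition \ref{lift}, every $u$ lifts to $X(F_0)$. The lifts generate $mL$, again because the fibres of $\phi_V$ meet $\Nlc(V)$.

\emph{Step 2. Arrows.} For a new stratum $V$ set $\sK_V=\sJ_{F_0\cap V}(V,\Delta_V)$. By \eqref{oldnew}, this is also the ideal attached to the subset $\phi_V^{-1}\phi_V(\Nlc(V))$. So crepant maps preserve the sections of $\sK_V\otimes mL$. By Lemma \ref{ideals}(2) and Serre vanishing, for large $m$ every section $u$ of $mL$ on $X(F_0)$ is congruent modulo $\sK_V$ to a section on $V$. We call such a section a \emph{representative} of $u$. Representatives restrict to representatives on smaller new strata.

Let $\sigma:V\dashrightarrow V'$ be a crepant map between new strata. Fix a common log resolution, adapted to $\phi_V^{-1}\phi_V(\Nlc(V))$, with divisor $T$ as in Subsection \ref{sideals}. By \eqref{oldnew}, the strata of $T$ map onto new strata of $V$ and of $V'$. When both maps are bimeromorphic, we obtain a crepant map between smaller new strata, which we call \emph{derived} from $\sigma$.

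Start with the links of all new strata, and add derived maps repeatedly. As the dimension drops, we obtain finitely many maps. Their composites and inverses, and the identities, are called \emph{arrows}. Every arrow $\sigma:V\dashrightarrow V'$ has the following properties.
\begin{enumerate}
\item[(i)] If $v'$ is a representative of $u$, then so is $\sigma^*v'$.
\item[(ii)] For every $z\in Z_V$ there is a finite union $C$ of fibres of maps $\phi_W$, containing the fibres over $z$ and $\sigma(z)$, such that $\sigma$ identifies the values at $z$ and $\sigma(z)$ of every section of $mL|_C$.
\item[(iii)] Modulo $\NS_\R$, the map $\sigma$ identifies the restrictions of any class in $H^2(Y_1,\R)$.
\end{enumerate}
For the link of a stratum $W$ this follows from Lemma \ref{link}: for (i) restrict a representative on $W$, and for (ii) take a fibre of $\phi_W$. The properties pass to derived maps by restriction, and they pass to composites and inverses.

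\emph{Step 3. Finiteness.} We claim that every arrow $\sigma:V\dashrightarrow V$ satisfies the hypotheses of Theorem \ref{finite}. The condition on $V_{\rm nlc}$ follows from (i) and Step 1.

Under $(*)$, the divisor $L$ is torsion on the sets $C$ in (ii), so the multipliers are roots of unity. In case (a), there is a resolution dominating $Y_1$ on which the preimage of $F$ is K\"ahler. Its K\"ahler class extends to a neighbourhood as a real cohomology class, and up to exceptional divisors this class comes from $Y_1$. By (iii) and Lemma \ref{strata}, $\sigma$ fixes a positive class. In case (b) the zero class is positive on $V$. The same holds in case (c), since non-trivial arrows occur only in dimension at most $n-2$.

This proves the claim. The arrows $V\dashrightarrow V$ form a finitely generated group, each element of which has finite order on $H^0(V,mL)$. By Schur's theorem its image is finite. Hence all the arrows together induce only finitely many linear maps $\sigma^*$.

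\emph{Step 4. Extension to new strata.} We call a section on $X(F_k)$ \emph{invariant} if its restrictions to the new strata in $F_k$ are preserved by all arrows. We prove by induction on $k$ that invariant sections generate some $mL$ on $X(F_k)$. For $k=0$ this is Step 1. Suppose that it holds for $k$. Taking powers, we may assume that $m$ is large.

Let $w$ be an invariant section, and let $V$ be a new stratum of dimension $k$. Then $F_k\cap V$ is the non-klt locus of $V$, so $w$ defines a section modulo the multiplier ideal $\sJ(V)$. We claim that it extends to $V$. By Lemma \ref{ideals}(2), the sheaf $R^1(\phi_V)_*\sJ(V)$ is torsion-free. By Serre vanishing it therefore suffices to extend over a general point of $Z_V$. There the non-klt locus of the fibre is empty, or connected, or has two components exchanged by the link. As $w$ is invariant, the claim follows.

By Lemma \ref{ideals}(3), the section $w$ together with any choice of extensions $v_V$ defines a section on $X(F_{k+1})$. These sections generate $mL$, since $(\phi_V)_*(\sJ(V)\otimes mL)$ is globally generated for large $m$.

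\emph{Step 5. Invariant extensions.} We claim that for every arrow $\sigma:V\dashrightarrow V'$ in dimension $k$ and every extension $v'$ of $w$, the section $\sigma^*v'$ is again an extension of $w$. We may assume that $\sigma$ is one of the generating maps or its inverse, with its fixed resolution $p,p'$. Let $v$ be an extension of $w$ to $V$. By (i), it remains to show that $p^*v=p'^*v'$ on every stratum $\tilde W$ of $T$.

We use induction on $\dim\tilde W$. If both $p$ and $p'$ are bimeromorphic on $\tilde W$, this is the invariance of $w$ under a derived map. Suppose that one of them, say $p$, is not. By Lemma \ref{strata}, sections of $mL$ on $\tilde W$ come from $p(\tilde W)$, and a smaller stratum of $\tilde W$ dominates $p(\tilde W)$. So the equality can be checked on that smaller stratum. This proves the claim.

Let $d_V$ be the number of distinct linear maps $\sigma^*$ induced by arrows $\sigma:V\dashrightarrow V'$, with $V'$ varying. Let $d$ be a common multiple of the $d_V$. By the claim,
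$$\hat v_V=\prod_{\sigma^*}(\sigma^*v_{V'})^{d/d_V}$$
is an extension of $w^d$. These extensions define an invariant section of $dmL$ on $X(F_{k+1})$. For a general choice of $(w,(v_V))$, it does not vanish at a given point. This completes the induction.
\end{proof}

\section{Abundance}\label{sabundance}

\subsection{Formal neighbourhoods}

Under Assumption \ref{ass}, suppose that $F$ is the common zero set of a finite-dimensional space $\Lambda\subset H^0(X,aL)$, where $a\geq0$ is an integer. Let $\mathfrak b$ be its base ideal, and fix an adapted resolution with $\mathfrak b\sO_Y=\sO_Y(-G)$. For rational $c\geq0$, choose $e>c$ general divisors $D_i$ in $\Lambda$ and set
$$\Delta_c=\Delta+\frac ce\sum_{i=1}^eD_i,\qquad\text{so that}\qquad K_X+\Delta_c\sim_\Q(1+ac)L.$$
The ideal $\sI_c=\sI(X,\Delta_c)$ does not depend on the choices. It equals $\mu_*\sO_Y(-N_c)$, where $N_c$ is the divisor $N$ attached to $B+cG$. Let $X_c$ be the subspace it defines.

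The ideals $\sI_c$ decrease, and they change only at a discrete set of rational numbers. We have $\sJ_F(X,\Delta_c)=\sI_{c+\varepsilon}$ for small $\varepsilon>0$. Fix $c_0$ so large that $X_{c_0}$ has support $F$ and $N_{c+1}=N_c+G$ for all $c\geq c_0$.

\begin{proposition}\label{formal}
For $m$ sufficiently divisible, $mL$ is globally generated on $X_{c_0}$. Each of its sections lifts to $X_c$ whenever $c\geq c_0$ and $1+ac\leq m$.
\end{proposition}

\begin{proof}
We have $X_0=X_{\rm nlc}$. The first statement follows by applying Theorem \ref{glue} to $(X,\Delta_c)$ at the finitely many jumps below $c_0$. At each later jump $c'<c$, the non-lc locus of $\Delta_{c'}$ is $F$ and $m/(1+ac')>1$. So Corollary \ref{nilp} applies, and global generation persists by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{global}
If moreover $X$ is compact and $a>0$, then $L$ is semiample.
\end{proposition}

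\begin{proof}
Set $V_k=H^0(X_{k-1},kaL)$ for $k\geq c_0+1$, and consider the coboundary maps
$$\partial:V_k\to H^1(X,\sI_{k-1}\otimes kaL)\subset H^1(Y,\mathcal G\otimes\sM^k).$$
Here $\sM=aL-G$ is generated by $\Lambda$, and the line bundle $\mathcal G=\sO_Y(kG-N_{k-1})$ does not depend on $k$. Summing over $k$, we obtain a map of graded modules over ${\rm Sym}\,\Lambda$. The target is finitely generated, by the theorems of Grauert and Serre for the morphism defined by $\sM$. Hence $\partial V_k=\partial(\Lambda\cdot V_{k-1})$ for $k\gg0$.

Thus every element of $V_k$ can be changed by an element vanishing on $F$ so that it lifts to $X$. By Proposition \ref{formal}, the space $V_k$ generates $kaL$ along $F$ when $k$ is large and divisible. So $|kaL|$ has no base point on $F$. It has none outside $F$, by the definition of $\Lambda$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{nonlc}]
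We argue by induction on $\dim X$. By Proposition \ref{nonv} we may assume that some $D\in|aL|$ contains $\Nlc(X)$. Set $F=\supp D$. Condition (a) holds, since $X$ has a K\"ahler modification. Hence Assumption \ref{ass} is satisfied, and Proposition \ref{global} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The hypotheses pass to analytic subsets of $F$, so we may assume that $F$ is the stable base locus. If $F=X$, we apply Theorem \ref{nonlc}. Otherwise $F$ is the base locus of some $|aL|$, and we apply Proposition \ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Semiampleness implies $(*)$. Conversely, suppose that one of $(*)$, (a), (b), (c) holds. We treat the connected components of $X$ separately, and by Theorem \ref{nonlc} we may assume that $F\neq X$.

Shrink $S$, and let $\Lambda\subset H^0(X,\sO_X)$ be spanned by generators of the maximal ideal $\mathfrak m$ of $s$. Here $a=0$. By Proposition \ref{formal} there is an $m$ such that $mL$ is generated on $X_{c_0}$ by sections which lift to every $X_c$. Since $-G$ is globally generated, we have $\sI_{c+1}=\mathfrak m\sI_c$ for $c\gg0$. So the $X_c$ are cofinal among the infinitesimal neighbourhoods of the fibre.

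By Grauert's comparison theorem, our sections on $X_{c_0}$ come from the stalk $(f_*\sO_X(mL))_s$. They generate $mL$ along $F$. As $f$ is proper, they generate it over a neighbourhood of $s$.
\end{proof}

\section{Applications}

\subsection{Degenerations}

\begin{corollary}
Let $X\to\mathbb D$ be a proper semistable degeneration over a disc. Suppose that the central fibre is K\"ahler or has Moishezon components, and that its dualising sheaf is nef. Then there is an $m$ such that $mK_{X_t}$ is globally generated for all small $t$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\Delta=0$, and restrict to the fibres.
\end{proof}

Smoothings of varieties with projective components need not be K\"ahler; see \cite{HS23} for examples with trivial canonical bundle.

\begin{example}\label{examples}
a) \emph{Condition $(*)$ can fail in dimension four.} Let $\tilde E\to\mathbb D$ be the toric surface with general fibre $\C^*$ whose central fibre is an infinite chain of rational curves. The map $g:(x,t)\mapsto(t^3x,t)$ shifts the chain and preserves the nowhere vanishing form $dx\wedge dt/x$. Let $h$ be an automorphism of a K3 surface $M$ which multiplies the $2$-form by a number $\lambda$ that is not a root of unity \cite{McM02}. Set
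$$X=(\tilde E\times M)/\langle(g,h)\rangle.$$
Then $X\to\mathbb D$ is proper and semistable. The central fibre $F$ is a cycle of three copies of $\PP^1\times M$, and $K_X$ is trivial on each of them. A section of $mK_X|_F$ is given by a constant $c$ with $\lambda^mc=c$, so it is zero. For related compact semi-log canonical examples see \cite{Das26}.

b) \emph{The class $\sC$ hypothesis is needed.} An Inoue surface of type $S_M$ has a semipositive canonical bundle and Kodaira dimension $-\infty$. It contains no curves, so $(*)$ holds trivially.
\end{example}

\subsection{Non-K\"ahler threefolds}

\begin{corollary}
Let $(X,\Delta)$ be a compact lc pair of dimension three such that $K_X+\Delta$ is nef and $\kappa(K_X+\Delta)\geq0$. If every surface in the stable base locus is in class $\sC$, then $K_X+\Delta$ is semiample. This applies in particular if $X$ is smooth and its complex structure is tamed by a symplectic form.
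\end{corollary}

\begin{proof}
The first statement is case (c) of Theorem \ref{compact}. The existence of a taming form is preserved by blow-ups along smooth centres, so by embedded resolution every surface in $X$ has a tamed resolution. Such a surface is K\"ahler \cite{LZ09}.
\end{proof}

\end{document}
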